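# Speed of sound in a trapped logarithmic Gross–Pitaevskii condensate to all orders in the Planck constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate model with logarithmic and Gross–Pitaevskii nonlinearities, of strengths $\kappa$ and $g$, has been fitted to sodium data using the trapless formula $mc^2\approx\kappa+gn$. We determine its speed of sound with the radial trap and the quantum pressure both retained. For a cylinder of peak density $n_0$ and trap frequency $\omega$, we prove that $mc^2=\kappa+gn_0/2-\Delta$, where $0<\Delta<\min(2gn_0/15,\,2\hbar\omega/3)$ for all values of the parameters. The relative error vanishes in both the dilute and the Thomas–Fermi limits, and for $\kappa>0$ we find the $\hbar^2$ term of $\Delta$ in closed form. The corrected slope brings the fitted $g$ close to the value given by the scattering length of sodium. We also show that the density scale of the logarithm is unobservable, and that the sizes of picokelvin sodium clouds limit $\kappa$ to about one percent of its fitted value.

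## 1. Introduction

Andrews *et al.* [1,2] launched density pulses along a cigar-shaped sodium condensate and recorded their speed $c$ against the peak density $n_0$. Zloshchastiev [3] found that the data follow the line $c^2=K^2(n_0+\nu)$ with $\nu>0$, which suggests that sound keeps a finite speed at vanishing density. To account for this, he added a logarithmic term to the Gross–Pitaevskii (GP) equation and obtained

$$
mc^2\approx\kappa+gn. \tag{1}
$$

His derivation omits the trap and keeps only the leading order in $\hbar$. In a trap, however, the density falls from $n_0$ to zero across the cloud, and quantum pressure affects even the longest waves.

For the GP equation, the Thomas–Fermi approximation gives $mc^2=gn_0/2$ [4–6]. The underlying average over the cross-section was extended to general equations of state in Ref. [7], and cigar-shaped logarithmic condensates were treated in the same approximation in Ref. [8]. Beyond that approximation, there are numerical results [9,10] and approximate formulae [11] for $\kappa=0$. Closest to our work, Krämer, Menotti and Modugno [10] observed numerically that $\sqrt{gn_0/2m}$ stays within 5% of $c$ throughout the dimensional crossover. These works prove no error bound.

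In this paper we replace Eq. (1) by a linear law with explicit error bounds, valid for the combined model at every density and trap strength. The main step is a pointwise estimate on the density response, which bounds $c$ from below. Section 2 defines the model and establishes the properties of its ground state. Section 3 proves the law and revises the constraints on the parameters. Section 4 concludes.

## 2. The model

We keep the nonlinearity of Ref. [3] and restore the radial confinement:

$$
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac{m\omega^2r^2}{2}+F(|\Psi|^2)\Big]\Psi,\qquad F(n)=\kappa\ln\frac{n}{\bar n}+gn. \tag{2}
$$

Here $r$ is the distance from the axis, $\kappa\ge0$ and $g>0$. The couplings are called $\kappa_{(\ln)}$ and $\kappa_{(2)}$ in Ref. [3]. As usual for pulses near the centre of a long cloud, we treat the condensate as an infinite cylinder.

Derivations use the units $\hbar=m=\omega=1$. We put $x=r^2/2$ and denote $d/dx$ by a prime.

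The ground state $\Psi=e^{-i\mu t}\varphi(x)$ minimizes the transverse energy at fixed line density. Gibbs' inequality bounds the logarithmic energy from below by a fraction of the trap energy. The total energy is strictly convex in $n=\varphi^2$ and does not increase under symmetric rearrangement. The standard variational argument (see Ref. [12] for $\kappa=0$) therefore gives a unique positive minimizer. It is smooth and nonincreasing, has $\int_0^\infty xn\,dx<\infty$, and obeys

$$
(x\varphi')'=[x+F(n)-\mu]\varphi. \tag{3}
$$

We write

$$
\sigma=n\frac{dF}{dn}=\kappa+gn,\qquad p=\frac{P(n)}{n}=\kappa+\frac{gn}{2},\qquad S=gn_0,
$$

where $P$ is the pressure. The values on the axis are $\sigma_0=\kappa+S$ and $p_0=\kappa+S/2$. The profile is described by

$$
u=\frac{n}{n_0},\qquad y=-\frac{\varphi'}{\varphi}\ge0,\qquad q=y(0),\qquad W=1-y^2+y',
$$

so that $u'=-2uy$. We also need the operators and the function

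$$
A_0=-\frac1u\frac{d}{dx}\,xu\,\frac{d}{dx},\qquad A=A_0+2\sigma,\qquad Y(s)=\sqrt{s^2+1}-s.
$$

The function $Y$ is the positive root of $Y^2+2sY=1$. It is decreasing and satisfies $Y(s)\le1/(2s)$.

Equation (3) is equivalent to $(xy)'=x(y^2-1)+\mu-F(n)$. Differentiating gives

$$
xy''+2(1-xy)y'=h,\qquad h\equiv y^2+2\sigma y-1. \tag{4}
$$

Two other forms of this equation are

$$
(x^2uy')'=xuh,\qquad Ay=W. \tag{5}
$$

**Lemma.** *The ground state satisfies*

$$
Y(\sigma_0)\le q\le y\le Y(p)<1,\qquad 0\le y'\le\min\{2Y(\kappa)^2,\tfrac12\}. \tag{6}
$$

*In particular, $W>0$.*

*Proof.* Since $F(n)\le F(n_0)$, we have $y'\ge y^2-1-(y+C)/x$ for a constant $C$. A value $y\ge2$ at sufficiently large $x$ would make $y$ blow up at finite $x$. Hence $y$ is bounded.

By Eq. (5), $x^2uy'$ has a limit at infinity. This limit is zero, because $x^2u\to0$ and $y$ is bounded.

Suppose that $y'<0$ on a maximal interval. Then $x^2uy'$ is negative inside it and vanishes at both ends, so $h$ is negative at one point and positive at a later one. But $y$ and $\sigma$ are both nonincreasing there, and so is $h$. This contradiction proves $y'\ge0$.

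At the origin, $h(0)=2y'(0)\ge0$. Thus

$$
1-q^2\le2\sigma_0q, \tag{7}
$$

which means $q\ge Y(\sigma_0)>0$. It follows that $u\le e^{-2qx}$ and $\int_x^\infty u\,dx\le u/(2q)$. Integrating Eq. (5) from infinity with $h\ge-1$ gives $y'=O(1/x)$.

Next, multiply $Ay=W$ by $uy$ and integrate, using $[u(1-y^2)]'=-2uyW$:

$$
xuyy'+\int_x^\infty\big(xu\,y'^2+2\sigma uy^2\big)\,dx=\tfrac12u(1-y^2). \tag{8}
$$

Since $y$ is nondecreasing and $\int_x^\infty2\sigma uy\,dx=up$, we obtain $y^2+2py\le1$. This is the bound $y\le Y(p)$.

Finally, $f=y'$ satisfies the derivative of Eq. (4),

$$
xf''+(3-2xy)f'=(2xf+4y+2\sigma)f-4gny^2 .
$$

The maximum of $f$ is attained, because $f\ge0$ and $f\to0$. At that point the left side is nonpositive, also when the point is $x=0$. Using $gny\le2py\le1-y^2$, we find there

$$
f\le\frac{2gny^2}{gn+2y}\le2y^2(1-y^2)\le\min\{2Y(\kappa)^2,\tfrac12\}.\qquad\square
$$

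As $u$ decreases strictly from 1 to 0, we can define the average

$$
\langle X\rangle=\int_0^1X\,du=2\int_0^\infty Xuy\,dx .
$$

Then $\langle\sigma\rangle=p_0$ and $\langle W\rangle=1-q^2$.

## 3. Equation of state and speed of sound

Substitute $\Psi=e^{-i\mu t}\varphi\,(1+\alpha+i\beta)$ into Eq. (2) and linearize. For an axisymmetric wave of axial wavenumber $k$ and frequency $\Omega$, this gives

$$
(A+\varepsilon)(A_0+\varepsilon)\beta=\Omega^2\beta,\qquad\varepsilon=k^2/2.
$$

The operator $A_0$ in $L^2(u\,dx)$ is unitarily equivalent to the radial Schrödinger operator with potential $x+F(n)-\mu$. By Eq. (6), this potential is at least $[1-2\kappa Y(\kappa)]x-C=Y(\kappa)^2x-C$. Hence $A_0$ has discrete spectrum, with the constants as its only zero mode, and $A$ has a bounded inverse.

The lowest branch is

$$
\Omega^2=\min_\beta\frac{(\beta,(A_0+\varepsilon)\beta)}{(\beta,(A+\varepsilon)^{-1}\beta)} .
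$$

The trial function $\beta=1$ gives $\Omega^2=O(\varepsilon)$, while any component orthogonal to it costs the gap of $A_0$. The normalized minimizer therefore tends to a constant as $k\to0$, and

$$
c^2\equiv\lim_{k\to0}\frac{\Omega^2}{k^2}=\frac{\int_0^\infty u\,dx}{2\int_0^\infty uw\,dx},\qquad w=A^{-1}1. \tag{9}
$$

This is the familiar relation $c^2=n_1\,d\mu/dn_1$ for the equation of state of the cylinder, with $n_1$ the line density [10]. Our result, in physical units, is the following.

**Theorem.** *For all $\kappa\ge0$, $g>0$, $\omega>0$ and every line density, define $\Delta$ by*

$$
mc^2=\kappa+\tfrac12gn_0-\Delta. \tag{10}
$$

*With $S=gn_0$ and $p_0=\kappa+S/2$, it satisfies*

$$
0<\Delta<\frac{2}{15}S,\qquad\Delta\le\frac{\ln2}{2}\,\frac{S^2}{\sqrt{\kappa^2+\hbar^2\omega^2}}, \tag{11}
$$

$$
\Delta\le\frac{2\hbar^2\omega^2}{3p_0}\ln\Big(1+\frac{4p_0}{\hbar\omega}\Big),\qquad\Delta<\frac23\hbar\omega. \tag{12}
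$$

*If $\kappa\ge\hbar\omega$, then also*

$$
\Delta\le\frac{\hbar^2\omega^2}{4\kappa}+\frac{9}{64}\,p_0\Big(\frac{\hbar\omega}{\kappa}\Big)^4 \tag{13}
$$

*and, with an absolute constant in the remainder,*

$$
\Delta=\hbar^2\omega^2\left[\frac{\ln(1+S/\kappa)}{4S}-\frac{2\kappa+3S}{8(\kappa+S)^2}\right]+O\!\left(\frac{\hbar^4\omega^4(\kappa+S)^2}{\kappa^5}\right). \tag{14}
$$

In particular, $\kappa+\frac{11}{30}gn_0<mc^2<\kappa+\frac12gn_0$. The residual speed at $n_0\to0$ is exactly $\sqrt{\kappa/m}$ for every trap frequency. The value (1) at $n=n_0$ lies outside the allowed interval at every density.

We prove the theorem in five steps.

**An exact expression for $\Delta$.** The function $w$ is positive, since $A^{-1}$ preserves positivity. It also has $\int xu\,w'^2dx<\infty$, so integrating $Aw=1$ from infinity gives

$$
xuw'=\int_x^\infty u(1-2\sigma w)\,dx. \tag{15}
$$

Thus $w'\le1/(2qx)$, and so $w=O(\ln x)$ and $w'=O(x^{-1}\ln x)$. Because $u$ decays exponentially, all boundary terms at infinity below vanish.

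In the Thomas–Fermi approximation $w$ equals $y$. We therefore study the ratio

$$
R=(1-q^2)\,w/y .
$$

The equations $Aw=1$ and $Ay=W$ combine to give

$$
(xuy^2R')'=uy\,[WR-(1-q^2)]. \tag{16}
$$

Integrating Eq. (16) against $1$ and against $R$ yields

$$
\langle WR\rangle=\langle W\rangle,\qquad\langle WR^2\rangle\le\langle W\rangle\langle R\rangle. \tag{17}
$$

By the Cauchy–Schwarz inequality, $\langle WR^2\rangle\ge\langle WR\rangle^2/\langle W\rangle=\langle W\rangle$. Hence

$$
E\equiv\langle R\rangle-1\ge0.
$$

Now put $\eta=y-q$. Direct differentiation shows that $uW=(1-q^2)u+(u\eta)'+u\eta^2$. Also, $Ay=W$ implies $\int_0^\infty uW\,dx=\langle\sigma\rangle=p_0$. Therefore

$$
(1-q^2)\int_0^\infty u\,dx=p_0-d,\qquad d\equiv\int_0^\infty u\eta^2\,dx\le\tfrac12\langle y\rangle. \tag{18}
$$

Equation (9) becomes $c^2=(p_0-d)/(1+E)$, that is,

$$
\Delta=d+c^2E. \tag{19}
$$

If $d$ vanished, $y$ would be constant, and Eq. (4) would make $\sigma$ constant. This is impossible for $g>0$. So $\Delta>0$ and $c^2<p_0$.

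**A pointwise bound on the response.** Let $a=q/y$, so that $0<a\le1$. We claim that

$$
R'\le\frac{1-a^2}{2x}. \tag{20}
$$

Define

$$
G=\tfrac12u(y^2-q^2)\ge0,\qquad Z=G-xuy^2R' .
$$

The claim is equivalent to $Z\ge0$. Since $G'=uy[W-(1-q^2)]$, Eq. (16) gives

$$
Z'=uyW(1-R),\qquad Z(0)=Z(\infty)=0 .
$$

Suppose that $Z<0$ on a maximal interval. There $xuy^2R'=G-Z>0$, so $R$ is increasing. But $Z$ vanishes at both ends, so $Z'$ is negative at one point and positive at a later one. As $W>0$, this means that $R>1$ at the first point and $R<1$ at the second. The contradiction proves Eq. (20).

**Proof of Eq. (11).** Equation (15) at $x=0$ turns Eq. (9) into $c^2=\langle\sigma R\rangle/\langle R\rangle$. Since $p_0-\sigma=S(\frac12-u)$, an integration by parts gives

$$
\Delta=\frac{S}{2\langle R\rangle}\int_0^\infty u(1-u)R'\,dx .
$$

Monotonicity of $y$ implies $\ln(1/u)=2\int_0^xy\,dx\le2xy$. Using this, Eq. (20) and $\langle R\rangle\ge1$, we get

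$$
\Delta\le\frac S4\big\langle(1-a^2)\Lambda\big\rangle,\qquad\Lambda=\frac{1-u}{\ln(1/u)}. \tag{21}
$$

The logarithmic mean $\Lambda$ satisfies $\Lambda\ge\sqrt u$ and $\langle\Lambda\rangle=\ln2$.

Equation (8) at $x=0$ and Eq. (7) give $\langle\sigma y\rangle\le(1-q^2)/2\le\sigma_0q$. Since $\sigma\ge u\sigma_0$, it follows that $\langle u/a\rangle\le1$. Hölder's inequality then yields

$$
\frac6{11}=\langle u^{5/6}\rangle\le\langle a^2\sqrt u\rangle^{1/3}\langle u/a\rangle^{2/3}\le\langle a^2\Lambda\rangle^{1/3}.
$$

Consequently,

$$
\Delta\le\frac S4\Big[\ln2-\Big(\frac6{11}\Big)^3\Big]<0.1328\,S<\frac2{15}S .
$$

For the second bound, note that $d\ln Y/ds=-(1+s^2)^{-1/2}$. By Eq. (6), $a\ge Y(\sigma_0)/Y(\kappa)\ge\exp(-S/\sqrt{1+\kappa^2})$. So $1-a^2\le2S/\sqrt{1+\kappa^2}$, and Eq. (21) gives the claim.

**Proof of Eq. (12).** By Eqs. (17) and (20),

$$
(1-q^2)E=\big\langle R\,(1-q^2-W)\big\rangle=2\int_0^\infty R'G\,dx\le T,\qquad T\equiv\frac12\int_0^\infty uy^2(1-a^2)^2\,\frac{dx}{x}.
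$$

Assume first that $p_0\ge2$, and split the last integral at $x_1=1/(2p_0)$.

For $x\le x_1$, the bound $y'\le1/2$ gives $y^2(1-a^2)^2=\eta^2(1+a)^2\le x^2$. This region contributes at most $x_1^2/4$.

The remaining region contributes at most $\frac14\int(y/x)\,du$. From $p\ge up_0$ and Eq. (6) we have $y\le Y(up_0)$, and so $2uy\le1/p_0$. Integrating $|u'|\le1/p_0$ gives $x\ge p_0(1-u)$. Hence, for $x\ge x_1$,

$$
\frac yx=\frac{(1-u)y}{x}+\frac{uy}{x}\le\frac{y}{p_0}+\frac{1}{2p_0\max\{x_1,\,p_0(1-u)\}}.
$$

Integrating over $u$ and adding the first region, we obtain

$$
T\le\frac{\langle y\rangle}{4p_0}+\frac{3/2+\ln(2p_0^2)}{8p_0^2}.
$$

Moreover,

$$
\langle y\rangle\le\int_0^1Y(up_0)\,du=\frac{p_0Y(p_0)+\operatorname{arsinh}p_0}{2p_0}\le\frac{\ln p_0+1.26}{2p_0}.
$$

Since $q\le Y(p_0)\le1/4$, Eqs. (18) and (19) give $\Delta\le\frac12\langle y\rangle+\frac{16}{15}p_0T$. Collecting terms,

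$$
p_0\Delta\le0.65\ln p_0+0.78<\tfrac23\ln(1+4p_0).
$$

For $p_0\le2$ we have $\ln(1+4p_0)\ge p_0$, while Eq. (11) gives $\Delta<4p_0/15<2/3$. This completes the first bound of Eq. (12).

The second bound follows from $\Delta<4p_0/15$ when $p_0\le5/2$. For larger $p_0$ it follows from the first bound, since then $\ln(1+4p_0)<p_0$.

**Proof of Eqs. (13) and (14).** Let $\kappa\ge1$ and $b=Y(\kappa)\le1/(2\kappa)$. The lemma gives $1-b^2\le W\le1+2b^2$.

By the Cauchy–Schwarz inequality and Eq. (17),

$$
\langle R\rangle^2\le\langle WR^2\rangle\langle W^{-1}\rangle\le\langle R\rangle\langle W\rangle\langle W^{-1}\rangle .
$$

Kantorovich's inequality states that $\langle W\rangle\langle W^{-1}\rangle\le1+(W_+-W_-)^2/(4W_+W_-)$ whenever $0<W_-\le W\le W_+$. Therefore

$$
E\le\frac{9b^4}{4(1-b^2)(1+2b^2)}\le\frac{9}{64\kappa^4}.
$$

Together with $d\le b/2$ and Eq. (19), this proves Eq. (13). It also shows that $\Delta=d+O(p_0/\kappa^4)$.

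To evaluate $d$, expand the square in Eq. (18) and eliminate $\int u\,dx$:

$$
d=(1-q^2)\big(\tfrac12\langle y\rangle-q\big)+q^2p_0. \tag{22}
$$

The relation $h(0)=2y'(0)\le4b^2$ gives $2\sigma_0q=1+O(\kappa^{-2})$. Multiplying $Ay=W$ by $uy/\sigma$ and integrating gives

$$
\langle y\rangle=\frac12\Big\langle\frac W\sigma\Big\rangle-\int_0^\infty xuy'\Big(\frac y\sigma\Big)'dx .
$$

Here $(y/\sigma)'=y'/\sigma+2gny^2/\sigma^2$ lies between $0$ and $4b^2/\kappa$. Also $y'\le2b^2$ and $\int xu\,dx\le1/(4q^2)=O(\sigma_0^2)$. Thus $\langle y\rangle=\frac12\langle1/\sigma\rangle+O(\sigma_0^2/\kappa^5)$, and Eq. (22) becomes

$$
d=\frac14\Big\langle\frac1\sigma\Big\rangle-\frac1{2\sigma_0}+\frac{p_0}{4\sigma_0^2}+O\Big(\frac{\sigma_0^2}{\kappa^5}\Big).
$$

Since $\langle1/\sigma\rangle=S^{-1}\ln(1+S/\kappa)$, this is Eq. (14). $\square$

We now turn to the three parameters of the model. The numerical comparisons below use published values at face value and are not part of the theorem.

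**The two-body coupling.** Up to the correction $\Delta$, matching Eq. (10) to $c^2=K^2(n_0+\nu)$ gives

$$
\kappa=m\nu K^2,\qquad g=2mK^2, \tag{23}
$$

whereas Ref. [3] has $g=mK^2$. The correction is small for the fitted parameters. For $\kappa/m=0.20\ \mathrm{cm^2/s^2}$ and any $\omega\le2\pi\times300$ Hz, Eq. (13) gives $\Delta/p_0<2\%$ at every density.

Table I converts the linear fits of Ref. [3] into scattering lengths through $g=4\pi\hbar^2a_s/m$.

| Data | $\kappa/m$ (cm²/s²) | $K^2$ ($10^{-15}$ cm⁵/s²) | $a_s$ from Eq. (1) (nm) | $a_s$ from Eq. (23) (nm) |
|---|---|---|---|---|
| [1] | 0.13 | 1.65 | 1.72 | 3.44 |
| [2] | 0.20 | 1.17 | 1.22 | 2.44 |
| [1] ∪ [2] | 0.18 | 1.32 | 1.38 | 2.75 |

*Table I. Linear fits of Ref. [3] and the scattering lengths they imply. The spectroscopic value is $a_s=2.75\pm0.26$ nm [13].*

For the corrected data [2], the discrepancy falls from a factor of 2.3 to about 11%. The exact agreement in the last row is accidental, since that set includes superseded points.

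**The density scale.** Reference [3] proposes to measure $\bar n$ by locating the zero of $F$. However, if $\Psi$ solves Eq. (2) with scale $\bar n$, then $\Psi\exp[i\kappa t\ln(\bar n_1/\bar n)/\hbar]$ solves it with any other scale $\bar n_1$. This freedom is familiar from logarithmic wave mechanics [14]. All densities and currents are independent of $\bar n$, so their measurement cannot determine it. The interaction is repulsive at every density, because $dF/dn>0$.

**The logarithmic coupling.** Consider a stationary state of $N$ atoms in a three-dimensional harmonic trap with frequencies $\omega_j$. Let $\ell_j$ be its root-mean-square width along axis $j$. Stationarity of the energy under a norm-preserving dilation of that axis gives the virial identity

$$
m\omega_j^2\ell_j^2=\kappa+\frac1N\int\Big(\frac{\hbar^2}{m}|\partial_j\Psi|^2+\frac g2n^2\Big)dV>\kappa. \tag{24}
$$

With $\kappa/m=0.20\ \mathrm{cm^2/s^2}$, or $\kappa/k_B=55$ nK, every sodium condensate in a 1 Hz trap would have $\ell_j>0.7$ mm.

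Leanhardt *et al.* [15] observed sodium condensates in a trap of mean frequency about 1 Hz. They lay inside thermal clouds whose size corresponded to $450\pm80$ pK, that is, to widths of order $0.06$ mm. Equation (24) then gives the estimate

$$
\kappa/k_B\lesssim0.5\ \mathrm{nK},\qquad\kappa/m\lesssim2\times10^{-3}\ \mathrm{cm^2/s^2}. \tag{25}
$$

This assumes that $\kappa$ is the same constant for sodium at all densities, as the extrapolation to $n\to0$ in Ref. [3] requires. Tests of a fundamental logarithmic term in quantum mechanics [16–18] address a different question, and we claim no improvement on them.

## 4. Conclusion

We have shown that the trapped logarithmic Gross–Pitaevskii condensate obeys $mc^2=\kappa+gn_0/2-\Delta$, with $\Delta$ positive and explicitly bounded for all parameters. The linear law of Ref. [3] therefore survives both confinement and quantum pressure. Its intercept is unchanged, its slope is halved, and its first quantum correction is given by Eq. (14).

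At $\kappa=0$, the theorem gives a proved error bound for the formula of Refs. [4–6] across the whole dimensional crossover. We do not claim that the constant $2/15$ is optimal, and the numerical results of Ref. [10] suggest about $0.05$ in that case.

The corrected slope is close to that expected from the scattering length of sodium. The fitted intercept, on the other hand, exceeds the estimate (25) by about two orders of magnitude. Since $\Delta>0$, neither the radial trap nor quantum pressure can supply the difference. If the intercept is significant, its cause lies outside the long-wave linear acoustics of Eq. (2), for example in the finite amplitude of the pulses [5] or in the density calibration. We have not determined that cause.
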